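\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\int_{\mathbb{R}}}
\newcommand{\vp}{\vec{\varphi}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability range for solitary waves]{The sharp stability range for smooth solitary waves of a generalized two-component Camassa-Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth solitary waves of the generalized two-component Camassa-Holm system are orbitally stable, for every value of the balance parameter $\sigma$. Chen, Liu and Qiao proved that all of them are stable when $\sigma\le1$. For $\sigma>1$ we show that there is a single critical speed in each direction of propagation. The slower smooth waves are stable, and all the others, including the critical one, are unstable. The instability is realized by classical solutions, which leave a neighborhood of the wave before they can break. We also prove that the cusped waves are stable above a second critical speed, and that the peaked wave and the cusped waves below this speed are conditionally unstable.
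\end{abstract}

\maketitle

\section{Introduction}

For equations of Korteweg-de Vries type, the stability of a solitary wave is decided by the convexity of a scalar function $d(c)$ of its speed \cite{BSS,GSS}. The Camassa-Holm (CH) equation \cite{CH}
\[
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}
\]
and its relatives bring two further difficulties. Their solitary waves may have peaks or cusps, and their smooth solutions may break in finite time.

Both phenomena occur in the generalized two-component CH system of Chen and Liu \cite{CL},
\begin{equation}\label{system}
\left\{\begin{array}{l}
u_t-u_{txx}-Au_x+3uu_x-\sigma(2u_xu_{xx}+uu_{xxx})+\rho\rho_x=0,\\
\rho_t+(\rho u)_x=0,
\end{array}\right.
\end{equation}
where $u\to0$ and $\rho\to1$ as $|x|\to\infty$. It describes shallow water waves on a linear shear flow of strength $A$, and $\sigma\in\R$ weighs steepening against stretching. The case $\sigma=1$ is the integrable two-component CH system \cite{CI}. In terms of $\vec u=(u,\eta)$, with $\eta=\rho-1$, there are two conserved functionals
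\begin{align*}
E(\vec u)&=\frac12\Int\left(u^2+u_x^2+\eta^2\right)dx,\\
F(\vec u)&=\frac12\Int\left(u^3+\sigma uu_x^2+2u\eta+u\eta^2-Au^2\right)dx.
\end{align*}

Let $A_2<0<A_1$ be the roots of $y^2+Ay-1$. Chen, Liu and Qiao \cite{CLQ} constructed solitary waves of \eqref{system} for all speeds $c>A_1$ and $c<A_2$. A reflection exchanges the two ranges, so we describe the first. There is a positive wave for each $c>A_1$, and it is smooth if $\sigma\le1$. If $\sigma>1$, it is smooth, peaked or cusped according as $c$ is less than, equal to or greater than
\[
c_p=\frac{\sigma}{\sigma-1}A_1.
\]
If $\sigma<0$ there is in addition a negative cusped wave.

The smooth waves were proved to be orbitally stable by Zhang and Liu \cite{ZL} for $\sigma=1$, and in \cite{CLQ} for $\sigma\le1$. We know of no earlier stability or instability result for \eqref{system} with $\sigma>1$, or for its singular waves. More is known for scalar equations. For the hyperelastic rod equation, which corresponds to $\rho\equiv0$, Constantin and Strauss \cite{CS2} proved the stability of a class of smooth waves, and Kalisch \cite{Ka} found that smooth waves can be stable or unstable depending on their speed. For the CH equation, the peakons are stable \cite{CS1}. Palacios \cite{Pa} has recently extended the argument of \cite{CS1} to the cuspons of the CH equation with linear dispersion.

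We prove that the speeds split as in the following table. The critical speeds depend on $\sigma$ and $A$, are determined by explicit integrals, and satisfy $A_1<c_1<c_p<c_2<\frac87c_p$ and $A_1\le c_3<\frac87A_1$.
\begin{center}
\medskip
\begin{tabular}{llll}
\hline
$\sigma\le1$ & $c>A_1$ & smooth & stable (known, \cite{CLQ})\\
\hline
$\sigma>1$ & $A_1<c<c_1$ & smooth & stable\\
 & $c_1\le c<c_p$ & smooth & unstable\\
 & $c_p\le c<c_2$ & peaked or cusped & conditionally unstable\\
 & $c>c_2$ & cusped & stable\\
\hline
$\sigma<0$ & $A_1<c<c_3$ & negative, cusped & conditionally unstable\\
 & $c>c_3$ & negative, cusped & stable\\
\hline
\end{tabular}
\medskip
\end{center}
In particular the problem is completely solved for smooth waves: \emph{for all $\sigma$ and $A$, a smooth solitary wave of \eqref{system} is stable if and only if $d''(c)>0$.}

As in \cite{CLQ}, stability means that a solution stays near the wave for as long as it exists. To disprove it one must show that some solution departs \emph{before} it breaks. The method of Grillakis, Shatah and Strauss \cite{GSS} shows only that certain solutions either depart or cease to exist, and this is what we call conditional instability. For smooth waves we exclude the second alternative. For singular waves we do not. We also leave open the cusped waves with speed exactly $c_2$ or $c_3$, and the cusped wave with the limiting speed $c=A_1$, which exists when $\sigma<0$.

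Our stability proof completes a square in $cE-F$. This device is due to Constantin and Strauss \cite{CS1}. The form used here, with the compactness argument that follows it, is a two-component counterpart of the one in \cite{Pa}. The Lyapunov functional for instability is that of \cite{GSS}, and as in Varholm, Wahl\'en and Walsh \cite{VWW} we only need the Poisson operator to have dense range. Critical speeds have been treated for semilinear equations in \cite{CCP,JW,MM} and abstractly in \cite{Ma,Oh}; we use a truncated functional of the type found in \cite{FHR}. The main new points are the exact sign of $d''$, the treatment of the peaked wave, and the exclusion of wave breaking during the instability. The last combines a second-order energy identity with a bound for the time integral of the perturbation.

The plan is as follows. In Section \ref{sec_waves} we describe the solitary waves and find the sign of $d''$. Stability is proved in Section \ref{sec_stab} and conditional instability in Section \ref{sec_cond}. In Section \ref{sec_inst} we prove that the smooth waves with $c_1\le c<c_p$ are unstable.

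\section{Solitary waves}\label{sec_waves}

We work in $X=H^1(\R)\times L^2(\R)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and write $\langle\cdot,\cdot\rangle$ for the pairing of $X^*$ with $X$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Both $E=\frac12\|\cdot\|^2$ and $F$ are continuous polynomials on $X$. With $I=\operatorname{diag}(1-\partial_x^2,1)$ we have $E'(\vec u)=I\vec u$, and \eqref{system} reads
\begin{equation}\label{ham}
I\vec u_t=-\partial_xF'(\vec u).
\end{equation}
Its first component can be written as
\begin{equation}\label{nonlocal}
u_t+\sigma uu_x+P_x=0,\quad
P=\tfrac12e^{-|x|}*\left(-Au+\tfrac{3-\sigma}2u^2+\tfrac\sigma2u_x^2+\eta+\tfrac12\eta^2\right).
\end{equation}

\begin{definition}\label{def_sol}
A solution on $[0,T)$ is a weakly continuous map $\vec u:[0,T)\to X$ that satisfies \eqref{ham} in distributions, with $E(\vec u(t))=E(\vec u(0))$ and $F(\vec u(t))=F(\vec u(0))$ for almost every $t$.
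\end{definition}

This class contains the solutions in $C([0,T);X)$ considered in \cite{CLQ}, and it allows energy to concentrate at a null set of times. A solution is bounded in $X$ and Lipschitz in time with values in $L^2\times H^{-1}$. By interpolation, $u\in C([0,T);L^\infty)$. For classical solutions we use the following result; see \cite{CL} and \cite[Theorems 2.2 and 4.1]{CLQ}.

\begin{theorem}\label{thm_lwp}
For $\vec u_0\in H^s\times H^{s-1}$, $s>3/2$, there is a unique maximal solution in $C([0,T);H^s\times H^{s-1})\cap C^1([0,T);H^{s-1}\times H^{s-2})$ with $\vec u(0)=\vec u_0$. It conserves $E$ and $F$. If $T<\infty$, then $\int_0^T\|u_x\|_{L^\infty}\,dt=\infty$.
\end{theorem}

The reflection $(u,\eta)(t,x)\mapsto(-u,\eta)(t,-x)$ changes $(A,c)$ into $(-A,-c)$. We therefore allow any $A\in\R$ and consider only $c>A_1$. Put $a=A_1$, $b=-A_2$ and
\[
g(y)=\sqrt{y+A-\frac1y}=\sqrt{\frac{(y-a)(y+b)}{y}},\qquad y\ge a.
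\]
The function $g$ is increasing. Let $S_c=cE-F$. If $u\le c-a$, completing the square in $\eta$ gives
\begin{equation}\label{square}
2S_c(\vec u)=\Int\Big[(c-\sigma u)u_x^2+u^2g(c-u)^2+(c-u)\Big(\eta-\frac{u}{c-u}\Big)^2\Big]dx.
\end{equation}

The solitary waves $\vp_c=(\varphi_c,\eta_c)$ of \cite[Theorems 2.5 and 2.7]{CLQ} are critical points of $S_c$ in $X$. They are even, $|\varphi_c|$ decreases strictly to $0$ on $(0,\infty)$, and
\begin{equation}\label{profile}
\sqrt{c-\sigma\varphi_c}\;\partial_x\varphi_c=-\sgn(x)\,\varphi_c\,g(c-\varphi_c),\qquad \eta_c=\frac{\varphi_c}{c-\varphi_c}.
\end{equation}
They are determined by these properties and by the height $\varphi_c(0)=h(c)$, where
\[
h(c)=\begin{cases}
c-a&\text{for the positive waves with }\sigma\le1,\\
\min\{c-a,\,c/\sigma\}&\text{for the positive waves with }\sigma>1,\\
c/\sigma&\text{for the negative waves with }\sigma<0.
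\end{cases}
\]
We always work on one of these branches. On each of them $|h|$ is increasing and bi-Lipschitz. A wave is smooth exactly when $c-\sigma h(c)>0$, and up to translation and reflection these are all the smooth solitary waves. The condition $c\ne c_p$ below is void if $\sigma\le1$.

Define $d(c)=S_c(\vp_c)$ and $H_c=S_c''(\vp_c)$. Dropping the subscript on the profile, we have for $\vec\psi=(\psi_1,\psi_2)\in X$
\begin{equation}\label{hessian}
\begin{split}
\langle H_c\vec\psi,\vec\psi\rangle=\Int\big[&(c-\sigma\varphi)\psi_{1x}^2-\sigma\varphi_x(\psi_1^2)_x+(c+A-3\varphi)\psi_1^2\\
&-2(1+\eta)\psi_1\psi_2+(c-\varphi)\psi_2^2\big]\,dx.
\end{split}
\end{equation}

\begin{lemma}\label{lm_basic}
The function $d$ is positive and continuous, and
\begin{gather}
d(c)=2\int_0^{h(c)}s\sqrt{c-\sigma s}\;g(c-s)\,ds,\label{d}\\
S_c(\lambda\vp_c)=(3\lambda^2-2\lambda^3)\,d(c),\qquad \langle H_c\vp_c,\vp_c\rangle=-6d(c).\label{scaling}
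\end{gather}
For $c\ne c_p$ the map $c\mapsto\vp_c\in X$ is smooth, and
\begin{equation}\label{derivs}
d'(c)=E(\vp_c),\qquad d''(c)=(\vp_c,\partial_c\vp_c),\qquad H_c\partial_c\vp_c=-I\vp_c.
\end{equation}
Along the smooth waves this map is smooth into every $H^k\times H^k$, and $\partial_c\vp_c$ decays exponentially together with its derivatives.
\end{lemma}

\begin{proof}
Formula \eqref{d} follows from \eqref{square} and \eqref{profile}. The function $\lambda\mapsto S_c(\lambda\vp_c)$ is a combination of $\lambda^2$ and $\lambda^3$ with the critical value $d(c)$ at $\lambda=1$. This gives \eqref{scaling}.

Near a smooth crest, $\varphi_c$ solves a regular second-order equation with data $(c-a,0)$, so it is smooth in $(c,x)$. Near a cusp, separation of variables in \eqref{profile} gives $|x|=|h(c)-\varphi_c|^{3/2}m(c,\varphi_c)$ with $m$ smooth and positive. Hence $\varphi_c$ is a smooth function of $(c,|x|^{2/3})$, and $|x|^{2/3}\in H^1_{loc}$. For $x\ge1$, equation \eqref{profile} has the form $\varphi_x=-\varphi\,\tilde m(c,\varphi)$ with $\tilde m$ smooth and positive. So $\varphi_c$ and all its derivatives in $(c,x)$ decay exponentially, locally uniformly in $c$. Finally, \eqref{derivs} follows by differentiating $d(c)=S_c(\vp_c)$ and $S_c'(\vp_c)=0$.
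\end{proof}

\begin{theorem}\label{thm_sign}
\begin{enumerate}
\item If $\sigma\le1$, then $d''>0$ along the positive waves.
\item If $\sigma>1$, there are speeds $a<c_1<c_p<c_2<\frac87c_p$ such that
\[
d''>0\ \text{ on }(a,c_1)\cup(c_2,\infty),\qquad d''<0\ \text{ on }(c_1,c_p)\cup(c_p,c_2).
\]
Moreover $d'''(c_1)<0<d'''(c_2)$.
\item If $\sigma<0$, there is $c_3\in[a,\frac87a)$ such that, along the negative waves, $d''<0$ on $(a,c_3)$ and $d''>0$ on $(c_3,\infty)$. If $\sigma\le-11$, then $c_3>a$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. For $\sigma\neq0$ we put $\beta=(\sigma-1)/\sigma$, so that $c_p=a/\beta$ when $\sigma>1$. We also use
\[
\ell(y)=\frac{yg'(y)}{g(y)}=\frac{p+q}2,\qquad p=\frac a{y-a},\quad q=\frac y{y+b}.
\]

\subsection{The case of smooth waves}
Let $y=c-s$ and $k=y+(1-\sigma)(c-y)$. Then \eqref{d} becomes $d(c)=2\int_a^c(c-y)k^{1/2}g(y)\,dy$, and so
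\[
d''(c)=2\sqrt c\,g(c)+2(1-\sigma)\int_a^c\Big[k-\frac{1-\sigma}4(c-y)\Big]k^{-3/2}g(y)\,dy.
\]
For $\sigma\le1$ this is positive. This proves (1), which is \cite[Lemma 3.5]{CLQ}.

Let $\sigma>1$ and $a<c<c_p$. The substitution $y=c\zeta$ gives
\begin{equation}\label{d2smooth}
d''(c)=2\sqrt{\sigma c}\,g(c)\big[\sqrt{1-\beta}-B(c)\big],\qquad
B(c)=\int_{a/c}^1\omega(\zeta)\frac{g(c\zeta)}{g(c)}\,d\zeta,
\end{equation}
where
\[
\omega(\zeta)=\beta(\zeta-\beta)^{-1/2}+\tfrac14\beta^2(1-\zeta)(\zeta-\beta)^{-3/2}>0.
\]
Clearly $B(c)\to0$ as $c\downarrow a$. At $c=c_p$ the integrand is comparable to $(\zeta-\beta)^{-1}$ near $\zeta=\beta$, so $B(c)\to\infty$ as $c\uparrow c_p$ by Fatou's lemma. The assertions about $c_1$ therefore follow from the next lemma.

\begin{lemma}
If $a<c<c_p$ and $B(c)=\sqrt{1-\beta}$, then $B'(c)>0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure on $(a/c,1)$ with density $\omega(\zeta)g(c\zeta)/(g(c)B(c))$. Since $g$ is absolutely continuous and $g(a)=0$,
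\[
\frac{cB'(c)}{B(c)}=\int\big(\ell(c\zeta)-\ell(c)\big)\,d\pi(\zeta).
\]
For $a<y\le5a$ we have
\[
2\ell'(y)=-\frac a{(y-a)^2}+\frac b{(y+b)^2}\le-\frac a{(y-a)^2}+\frac1{4y}<0.
\]
This settles the case $c\le5a$.

Let $c>5a$, so that $\beta<a/c<1/5$. For $a<y<c$,
\begin{align*}
2(\ell(y)-\ell(c))&=(c-y)\Big[\frac a{(y-a)(c-a)}-\frac b{(y+b)(c+b)}\Big]\\
&\ge\frac{c-y}{c-a}\Big[\frac a{y-a}-1\Big].
\end{align*}
With $m=(c-\frac32a)/(c-a)>0$, the last expression is at least $m$ for $y\le\frac32a$ and at least $-m$ for $y\ge\frac32a$. It thus suffices to show that $\pi\{c\zeta>\frac32a\}<\frac12$. As $g$ is increasing and $a/c>\beta$,
\[
\pi\{c\zeta>\tfrac32a\}\le\frac1{\sqrt{1-\beta}}\int_{3\beta/2}^1\omega\,d\zeta
\le2\beta+\frac{\beta^{3/2}}{\sqrt{2(1-\beta)}}\le\frac25+\frac1{\sqrt{200}}<\frac12.\qedhere
\]
\end{proof}

\subsection{The case of cusped waves}
Here either $\sigma>1$ and $c>c_p$, or $\sigma<0$ and the wave is negative. Let $J$ be the open interval with endpoints $\beta$ and $1$, and let $K(\zeta)=|1-\zeta||\zeta-\beta|^{1/2}$. The substitution $c-s=c\zeta$ in \eqref{d} gives $d(c)=2|\sigma|^{1/2}c^{5/2}\int_JK(\zeta)g(c\zeta)\,d\zeta$. Hence
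\begin{equation}\label{d2cusp}
d''(c)=2\sqrt{|\sigma|c}\,D(c),\qquad D(c)=\int_JK(\zeta)G(c\zeta)\,d\zeta,
\end{equation}
where $G(y)=y^{-1/2}(y^{5/2}g(y))''$. Using $yp'=-p(1+p)$ and $yq'=q(1-q)$ we find
\[
\frac{4G}g=(2\ell+5)(2\ell+3)+4y\ell'=24+16q-(p-q-3)^2.
\]
Since $p-q-3>-4$, the sign of $G$ is that of $q+3+\sqrt{24+16q}-p$. This expression increases strictly with $y$. So $G$ has a single zero $y_0$, with $G<0$ on $(a,y_0)$ and $G>0$ on $(y_0,\infty)$. As $0<q<1$, we have $7<p(y_0)<11$, that is,
\begin{equation}\label{y0}
\tfrac{12}{11}a<y_0<\tfrac87a.
\end{equation}

The next lemma is an instance of the classical variation diminishing property of log-concave kernels.

\begin{lemma}\label{lm_D}
If $D(c)=0$, then $D'(c)>0$.
\end{lemma}

\begin{proof}
If $D(c)=0$, then $\zeta_0=y_0/c$ lies in $J$. The function
\[
n(\zeta)=\frac{\zeta K'(\zeta)}{K(\zeta)}=\frac\zeta{\zeta-1}+\frac\zeta{2(\zeta-\beta)}
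\]
is strictly decreasing on $J$, because $\beta>0$. The kernel $K$ is absolutely continuous and vanishes at both ends of $J$. Differentiating $cD(c)=\int_{cJ}K(y/c)G(y)\,dy$ and using $D(c)=0$, we get
\[
cD'(c)=-\int_J\big(n(\zeta)-n(\zeta_0)\big)K(\zeta)G(c\zeta)\,d\zeta>0.\qedhere
\]
\end{proof}

Let $\sigma>1$. The function $G$ is bounded above on bounded sets, and it behaves like a negative multiple of $(y-a)^{-3/2}$ near $a$. By Fatou's lemma, $D(c)\to-\infty$ as $c\downarrow c_p$. On the other hand $D(c)>0$ for $c\ge y_0/\beta$. Together with Lemma \ref{lm_D} and \eqref{y0}, this completes the proof of (2).

If $\sigma<0$, then $J=(1,\beta)$. So $D(c)>0$ for $c\ge y_0$, and $D(c)<0$ for $a<c\le y_0/\beta$. By \eqref{y0} the latter range is nonempty when $\sigma\le-11$. Lemma \ref{lm_D} now gives (3), and Theorem \ref{thm_sign} is proved. \qed

\section{Stability}\label{sec_stab}

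Fix a wave $\vp_c$ and let
\[
U_\epsilon=\Big\{\vec u\in X:\ \inf_{\alpha\in\R}\|\vec u-\vp_c(\cdot-\alpha)\|\le\epsilon\Big\}.
\]

\begin{definition}
The wave $\vp_c$ is stable if for each $\epsilon>0$ there is $\delta>0$ such that every solution on an interval $[0,T)$, $T\le\infty$, that starts in $U_\delta$ remains in $U_\epsilon$ on $[0,T)$. Otherwise it is unstable.
\end{definition}

\begin{theorem}\label{thm_stab}
If $c\ne c_p$ and $d''(c)>0$, then $\vp_c$ is stable. In particular, for $\sigma>1$ the smooth waves with $A_1<c<c_1$ and the cusped waves with $c>c_2$ are stable. For $\sigma<0$ the negative cusped waves with $c>c_3$ are stable.
\end{theorem}

We compare a function near $\vp_c$ with the solitary wave of the same height. Fix a small $\epsilon_0>0$ and let
\[
N=\Big\{\vec u\in X:\ \inf_{\alpha\in\R}\|u-\varphi_c(\cdot-\alpha)\|_{L^\infty}<\epsilon_0\Big\}.
\]
For $\vec u\in N$, let $x_0$ be a point where $u$ attains its maximum, or its minimum if $\varphi_c<0$. Define $\gamma=\gamma(\vec u)$ by
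\[
h(\gamma)=u(x_0).
\]
Then $\gamma(\vec u)$ is Lipschitz with respect to $u\in L^\infty$, and $\gamma(\vp_c)=c$. Put
\[
\Delta(\gamma)=d(\gamma)-d(c)-(\gamma-c)E(\vp_c).
\]
The following identity holds for every wave, including the peaked one.

\begin{lemma}\label{lm_identity}
For $\vec u\in N$ and $\gamma=\gamma(\vec u)$ we have $S_\gamma(\vec u)=d(\gamma)+\mathcal R(\vec u)$, where
\begin{align*}
\mathcal R(\vec u)={}&\frac12\Int\Big(\sqrt{\gamma-\sigma u}\,u_x+\sgn(x-x_0)\,u\,g(\gamma-u)\Big)^2dx\\
&+\frac12\Int(\gamma-u)\Big(\eta-\frac u{\gamma-u}\Big)^2dx\ \ge0.
\end{align*}
Consequently
\begin{equation}\label{key}
\Delta(\gamma)+\mathcal R(\vec u)=\gamma\big(E(\vec u)-E(\vp_c)\big)-\big(F(\vec u)-F(\vp_c)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $-\epsilon_0\le u\le h(\gamma)$ for a positive wave and $h(\gamma)\le u\le\epsilon_0$ for a negative one. So $\gamma-\sigma u\ge0$ and $\gamma-u\ge a$ on $\R$ if $\epsilon_0$ is small. By \eqref{d},
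\[
\Int\sgn(x-x_0)\,u\sqrt{\gamma-\sigma u}\;g(\gamma-u)\,u_x\,dx=-d(\gamma).
\]
Expanding the first square and using \eqref{square} gives the first claim. Subtracting $S_\gamma(\vp_c)=d(c)+(\gamma-c)E(\vp_c)$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{lm_compact}
Let $\vec u_n\in N$ satisfy $\gamma(\vec u_n)\to c$, $\mathcal R(\vec u_n)\to0$ and $E(\vec u_n)\to E(\vp_c)$. Then suitable translates of $\vec u_n$ converge to $\vp_c$ in $X$.
\end{lemma}

\begin{proof}
Translate so that $x_0=0$ for each $n$, and let $\vec u$ be the weak limit of a subsequence. Along it $u_n\to u$ locally uniformly. So $u(0)=h(c)$ is the extreme value of $u$, and we may pass to the weak limit inside both squares in $\mathcal R$. Thus $\vec u$ satisfies \eqref{profile} almost everywhere.

This differential equation is regular at $u=0$, so $u$ never vanishes. It is also regular for $u$ strictly between $0$ and $h(c)$, where it forces $|u|$ to decrease strictly in $|x|$. Hence $\{u=h(c)\}$ is an interval containing $0$, of some finite length $L\ge0$. By separation of variables, $\vec u$ is obtained from $\vp_c$ by inserting this plateau at the crest. Therefore
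\[
E(\vp_c)+\tfrac12Lh(c)^2\le E(\vec u)\le\lim E(\vec u_n)=E(\vp_c).
\]
It follows that $L=0$ and $\vec u=\vp_c$. Since the norms converge, the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
Choose $\epsilon_0<|h(c)|$ so small that $\Delta(\gamma)\ge\kappa(\gamma-c)^2$ on $N$, and let $0<\epsilon<\epsilon_0$. By \eqref{key} and Lemma \ref{lm_compact}, there is $\delta_1>0$ such that
\[
\vec u\in N,\quad |E(\vec u)-E(\vp_c)|+|F(\vec u)-F(\vp_c)|<\delta_1\quad\Longrightarrow\quad\vec u\in U_\epsilon.
\]
Consider a solution starting in $U_\delta$, with $\delta$ small. Then $\vec u(t)\in U_\epsilon$ for almost every $t$ such that $\vec u(t)\in N$. The $L^\infty$ distance from $u(t)$ to the translates of $\varphi_c$ is continuous in $t$, so it cannot take values in $(\epsilon,\epsilon_0)$. Hence $\vec u(t)\in N$ for all $t$, and $\vec u(t)\in U_\epsilon$ for almost all $t$.

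Any remaining time $t$ is a limit of such times $t_n$. The corresponding translations are bounded, since $u(t_n)\to u(t)$ uniformly and $\epsilon<|h(c)|$. Weak lower semicontinuity of the norm then gives $\vec u(t)\in U_\epsilon$.
\end{proof}

\section{Conditional instability}\label{sec_cond}

In this section we consider data that satisfy
\begin{equation}\label{data}
E(\vec u_0)=E(\vp_c),\qquad F(\vec u_0)>F(\vp_c).
\end{equation}

\begin{theorem}\label{thm_cond}
Suppose that $\vp_c$ is peaked or that $d''(c)<0$. Then there are data satisfying \eqref{data} arbitrarily close to $\vp_c$ in $X$. Moreover, there is $\epsilon>0$ with the following property. For each $\vec u_0$ satisfying \eqref{data} there is $T_0<\infty$ such that no solution starting from $\vec u_0$ remains in $U_\epsilon$ throughout $[0,T_0]$.
\end{theorem}

Let $\mathcal Z=\{\vec\Psi_x:\vec\Psi\in C_c^\infty(\R;\R^2)\}$. This subspace is dense in $X$, because $I\vec u$ is constant, and hence zero, for any $\vec u$ orthogonal to it.

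\begin{lemma}\label{lm_direction}
Under the hypothesis of Theorem \ref{thm_cond}, there is $\vec\psi\in\mathcal Z$ with
\[
(\vp_c,\vec\psi)=0,\qquad\langle H_c\vec\psi,\vec\psi\rangle<0,\qquad h(c)\psi_1(0)>0.
\]
\end{lemma}

\begin{proof}
The set $\mathcal Z\cap\vp_c^{\,\perp}$ is dense in $\vp_c^{\,\perp}$. Since $\eta_c\not\equiv0$, the condition $\psi_1(0)\ne0$ defines a dense open subset of $\vp_c^{\,\perp}$. We may also change the sign of $\vec\psi$. So it suffices to find $\vec\psi\in X$ with the first two properties.

If $d''(c)<0$, take $\vec\psi=\partial_c\vp_c-\lambda\vp_c$ with $\lambda=d''(c)/(2d'(c))$. By \eqref{scaling} and \eqref{derivs}, $(\vp_c,\vec\psi)=0$ and
\[
\langle H_c\vec\psi,\vec\psi\rangle=d''(c)-6\lambda^2d(c)<0.
\]

Now let $\sigma>1$ and $c=c_p$. By \eqref{profile}, the wave is smooth up to $x=0$ from each side, and $\varphi_x(0\pm)=\mp\mu$, where $\mu>0$ and
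\[
\sigma\mu^2=h(c)^2(1+a^{-2})=\varphi(0)^2+\eta(0)^2.
\]
The function $\vec q=-\sgn(x)\partial_x\vp_c$ belongs to $X$, with $q_1(0)=\mu$ and
\[
(\vec q,\vp_c)=\varphi(0)^2+\mu^2+\eta(0)^2=(\sigma+1)\mu^2.
\]
Differentiating $S_c'(\vp_c)=0$ in $x$ shows that $H_c\vec q=0$ for $x\ne0$. We integrate by parts on each half-line in the bilinear form of \eqref{hessian}. Since $c-\sigma\varphi(0)=0$, this gives
\[
\langle H_c\vec q,\vec\psi\rangle=-2\sigma\mu^2\psi_1(0)\qquad\text{for all }\vec\psi\in X.
\]
Let $\vec\chi_n=(\chi_n,0)$, where $\chi_n(x)=\min\{1,\frac1n\log_+\frac1{n|x|}\}$. Then $\chi_n(0)=1$, $\chi_n$ is supported in $|x|\le1/n$, and $\int|x|(\chi_n')^2dx=2/n$. Since $c-\sigma\varphi=O(|x|)$, we obtain
\[
\langle H_c\vec\chi_n,\vec\chi_n\rangle\to-2\sigma\mu,\qquad(\vec\chi_n,\vp_c)\to2\mu.
\]
Choose $\lambda_n$ so that $\vec\psi_n=\vec q-\lambda_n\vec\chi_n$ is orthogonal to $\vp_c$. Then $\lambda_n\to\lambda=(\sigma+1)\mu/2$, and
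\[
\langle H_c\vec\psi_n,\vec\psi_n\rangle\to-2\sigma\mu(\mu-\lambda)^2=-\tfrac12\sigma(\sigma-1)^2\mu^3<0.\qedhere
\]
\end{proof}

We next remove the translations; this step applies to every wave. Fix $\vec\theta=\vec\Theta_x\in\mathcal Z$ with $(\vp_c,\vec\theta)=1$. As $\vp_c$ is even, we may take $\vec\Theta$ odd. Consider a solution that stays in $U_\epsilon$, with $\epsilon$ small. The function $(\vec u(t,\cdot+\alpha),\vec\Theta)$ is smooth in $\alpha$, and it is Lipschitz in $t$ together with its $\alpha$-derivatives. Its derivative in $\alpha$ is close to $-1$ when $\vec u(t,\cdot+\alpha)$ is close to $\vp_c$. The implicit function theorem gives a Lipschitz function $\alpha(t)$ such that
\begin{equation}\label{modulation}
\vec w(t)=\vec u(t,\cdot+\alpha(t))\quad\text{satisfies}\quad(\vec w(t),\vec\Theta)=0,
\end{equation}
and $\|\vec w(t)-\vp_c\|\to0$ uniformly as $\epsilon\to0$.

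For $\vec\Psi\in C_c^\infty(\R;\R^2)$, equation \eqref{ham} gives
\[
\frac d{dt}(\vec w,\vec\Psi)=\langle F'(\vec w),\vec\Psi_x\rangle-\dot\alpha\,(\vec w,\vec\Psi_x)
\]
almost everywhere. The choice $\vec\Psi=\vec\Theta$ determines $\dot\alpha$, and we arrive at
\begin{equation}\label{virial}
\frac d{dt}(\vec w,\vec\Psi)=\Lambda(\vec w,\vec\Psi_x),\qquad
\Lambda(\vec w,\vec\psi):=\Big\langle F'(\vec w),\,\vec\psi-\frac{(\vec w,\vec\psi)}{(\vec w,\vec\theta)}\,\vec\theta\Big\rangle.
\end{equation}

\begin{lemma}\label{lm_convex}
Let $\vec\psi$ be as in Lemma \ref{lm_direction}. Every neighborhood of $\vp_c$ in $X$ contains functions $\vec w$ satisfying \eqref{data}. For all such $\vec w$ close enough to $\vp_c$,
\[
\sgn(\gamma(\vec w)-c)\,\Lambda(\vec w,\vec\psi)\ge\kappa\,|\gamma(\vec w)-c|.
\]
\end{lemma}

\begin{proof}
For $\vec w$ near $\vp_c$ and $|s|\le s_0$, the implicit function theorem gives a curve
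\[
\vec w_s=\vec w+s\vec\psi+\lambda(s)\vec\theta,\qquad\lambda(0)=0,\qquad E(\vec w_s)=E(\vec w),
\]
which is smooth in $(s,\vec w)$. Let $f(s)=F(\vec w_s)-F(\vp_c)$. Since $\lambda'(0)=-(\vec w,\vec\psi)/(\vec w,\vec\theta)$, we have $f'(0)=\Lambda(\vec w,\vec\psi)$.

If $\vec w=\vp_c$, then $\lambda'(0)=0$ and $f(s)=S_c(\vp_c)-S_c(\vec w_s)$. So $f(0)=f'(0)=0$ and $f''(0)=-\langle H_c\vec\psi,\vec\psi\rangle>0$, which proves the first claim. By continuity, $f''\ge\kappa$ on $[-s_0,s_0]$ for all $\vec w$ near $\vp_c$, if $s_0$ is small.

For such $s$ and $\vec w$, the derivative $\lambda'(s)$ is small, and the extreme value of $w_s$ is attained only in a small neighborhood of $x=0$. There $\partial_sw_s/h(c)$ lies between two positive constants. Hence $s\mapsto\gamma(\vec w_s)$ is increasing and bi-Lipschitz, uniformly in $\vec w$. If $\vec w$ is close enough to $\vp_c$, there is therefore $s_*$ with $\gamma(\vec w_{s_*})=c$. The number $-s_*$ has the sign of $\gamma(\vec w)-c$ and is comparable to it.

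If $\vec w$ satisfies \eqref{data}, then $f(0)>0$, while $f(s_*)\le0$ by \eqref{key}. Thus $s_*\ne0$, and Taylor's formula gives $-s_*f'(0)\ge\frac\kappa2s_*^2$. This is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cond}]
The data exist by Lemma \ref{lm_convex}. Suppose that a solution with datum satisfying \eqref{data} stays in $U_\epsilon$. By \eqref{key},
\[
\Delta(\gamma(\vec u(t)))\le F(\vp_c)-F(\vec u_0)<0
\]
for almost every $t$, and by continuity for every $t$. As $\Delta$ is continuous and $\Delta(c)=0$, we get $|\gamma(\vec u(t))-c|\ge r_0$ for some $r_0=r_0(\vec u_0)>0$. In particular $\gamma(\vec u(t))-c$ has a fixed sign.

Write the function of Lemma \ref{lm_direction} as $\vec\psi=\vec\Psi_x$. By \eqref{virial} and Lemma \ref{lm_convex}, $(\vec w,\vec\Psi)$ is monotone and changes at a rate of at least $\kappa r_0$. Since $|(\vec w,\vec\Psi)|\le\|\vp_c\|\|\vec\Psi\|$, this can only last for a bounded time.
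\end{proof}

\section{Instability of smooth waves when $\sigma>1$}\label{sec_inst}

Together with Theorems \ref{thm_sign} and \ref{thm_stab}, the following result shows that a smooth solitary wave is stable if and only if $d''(c)>0$.

\begin{theorem}\label{thm_inst}
Let $\sigma>1$ and $c_1\le c<c_p$. Then $\vp_c$ is unstable. More precisely, there is $\epsilon>0$ such that for all small $s>0$ the classical solution with datum
\[
\vec u_0=\frac{\|\vp_c\|}{\|\vp_{c+s}\|}\,\vp_{c+s}
\]
leaves $U_\epsilon$ within its interval of existence.
\end{theorem}

Note that $\vec u_0-\vp_c=O(s)$ in every $H^k\times H^k$. We begin with a quantitative form of Lemma \ref{lm_compact}.

\begin{lemma}\label{lm_coercive}
Let $\vp_c$ be smooth. Let $\vec w$ be close to $\vp_c$ in $X$, with $(\vec w,\vec\Theta)=0$, and put $\gamma=\gamma(\vec w)$ and $\vec v=\vec w-\vp_\gamma$. Then
\[
\|\vec v\|^2\le C\big(\mathcal R(\vec w)+|E(\vec w)-d'(\gamma)|^2\big).
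\]
\end{lemma}

\begin{proof}
As in \cite{CLQ,ZL}, write \eqref{hessian} as
\[
\langle H_c\vec\psi,\vec\psi\rangle=\langle\mathcal K\psi_1,\psi_1\rangle+\Int(c-\varphi)\Big(\psi_2-\frac{c\,\psi_1}{(c-\varphi)^2}\Big)^2dx,
\]
where
\[
\mathcal K=-\partial_x(c-\sigma\varphi)\partial_x+\sigma\varphi_{xx}+c+A-3\varphi-\frac{c^2}{(c-\varphi)^3}.
\]
This operator is uniformly elliptic and $\mathcal K\varphi_x=0$. On each half-line, with the Dirichlet condition at $0$, its essential spectrum is $[g(c)^2,\infty)$ and $\varphi_x$ is an eigenfunction of one sign. So $0$ is its lowest eigenvalue there, and is simple and isolated.

It follows that on $\{\psi_1(0)=0\}$ the form $H_c$ controls the squared distance to the span of $\partial_x\vp_c$ and $\vec q=-\sgn(x)\partial_x\vp_c$. No nonzero element of this span is orthogonal to both $\vec\Theta$ and $\vp_c$, because
\[
(\partial_x\vp_c,\vec\Theta)=-1,\qquad(\partial_x\vp_c,\vp_c)=0,\qquad(\vec q,\vp_c)=\varphi(0)^2+\eta(0)^2>0.
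\]
Hence for $\gamma=c$, and by continuity for $\gamma$ near $c$,
\[
\langle H_\gamma\vec\psi,\vec\psi\rangle\ge\kappa\|\vec\psi\|^2-C\big(\psi_1(0)^2+(\vec\psi,\vec\Theta)^2+(\vec\psi,\vp_\gamma)^2\big),\qquad\vec\psi\in X.
\]

We apply this to $\vec v$. By parity $(\vec v,\vec\Theta)=0$, and
\begin{equation}\label{vphi}
(\vec v,\vp_\gamma)=E(\vec w)-d'(\gamma)-\tfrac12\|\vec v\|^2.
\end{equation}
The functions $w$ and $\varphi_\gamma$ have the same maximum, attained at $x_0$ and at $0$ respectively. So $v_1(0)\le0\le v_1(x_0)$, which gives $v_1(0)^2\le|x_0|\,\|\vec v\|^2$. Here $x_0\to0$ as $\vec w\to\vp_c$. Finally,
\[
\mathcal R(\vec w)=S_\gamma(\vec w)-S_\gamma(\vp_\gamma)=\tfrac12\langle H_\gamma\vec v,\vec v\rangle+O(\|\vec v\|^3).
\]
Absorbing the small terms proves the lemma.
\end{proof}

From now on $\vec u$ is the maximal solution in $H^4\times H^3$ with the datum of Theorem \ref{thm_inst}. Let $T$ be its existence time and
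\[
T_*=\sup\{t<T:\ \vec u(\tau)\in U_\epsilon\text{ for }0\le\tau\le t\}.
\]
On $[0,T_*)$ define $\vec w$ by \eqref{modulation}, and set
\[
\gamma=\gamma(\vec u(t)),\qquad r=|\gamma-c|,\qquad\vec v=\vec w-\vp_\gamma,\qquad
\nu=\begin{cases}1&\text{if }c>c_1,\\2&\text{if }c=c_1.\end{cases}
\]
All constants below are independent of $t$ and of the small numbers $s$ and $\epsilon$.

We have $E(\vec u_0)=E(\vp_c)$, and $S_{c+s}(\vec u_0)\le d(c+s)$ by \eqref{scaling}. With Theorem \ref{thm_sign} this gives
\[
F(\vec u_0)-F(\vp_c)\ge-\Delta(c+s)\ge\kappa s^{\nu+1}.
\]
Then \eqref{key} yields $\kappa s^{\nu+1}+\mathcal R(\vec w)\le-\Delta(\gamma)\le Cr^{\nu+1}$. Also $|E(\vec w)-d'(\gamma)|=|d'(c)-d'(\gamma)|\le Cr^\nu$. Using Lemma \ref{lm_coercive}, we conclude that
\begin{equation}\label{sizes}
\kappa s\le r(t)\le C\epsilon,\qquad r(0)\le Cs,\qquad\|\vec v\|\le Cr^{(\nu+1)/2},\qquad\|\vec w-\vp_c\|\le Cr.
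\end{equation}
In particular $\gamma-c$ has a fixed sign.

\begin{lemma}\label{lm_time}
For $0\le t<T_*$ we have $\displaystyle\int_0^tr^\nu\,d\tau\le Cr(t)$.
\end{lemma}

\begin{proof}
By \eqref{sizes}, we can fix $L\ge2$ such that $r(0)\le Lr(t)$ for all $t$. We first claim that, for any $\varrho>0$,
\begin{equation}\label{claim}
r\ge\varrho\text{ on }[t',t''],\quad r(t'),r(t'')\le L\varrho\quad\Longrightarrow\quad\int_{t'}^{t''}r^\nu\,d\tau\le C\varrho.
\end{equation}
For $\nu=1$, Lemma \ref{lm_convex} and \eqref{virial} bound the integral by $C|(\vec w(t'')-\vec w(t'),\vec\Psi)|$. This is at most $C\varrho$ by \eqref{sizes}.

Let $\nu=2$. The test vector in the definition of $\Lambda$ is orthogonal to $\vec w$, so we may replace $F'(\vec w)$ there by $-S_\gamma'(\vec w)=-H_\gamma\vec v+O(\|\vec v\|^2)$. Hence
\begin{equation}\label{crude}
|\Lambda(\vec w,\vec\psi)|\le Cr^{3/2}\|\vec\psi\|,\qquad\vec\psi\in X.
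\end{equation}
Since $(\vp_c,\partial_c\vp_c)=d''(c)=0$, we have $(\vec w,\partial_c\vp_c)=O(r)$. Moreover $\partial_c\vp_c=\partial_\gamma\vp_\gamma+O(r)$ in $X$. By \eqref{derivs}, \eqref{vphi} and $d'''(c)<0$,
\begin{equation}\label{fine}
\begin{split}
\Lambda(\vec w,\partial_c\vp_c)&=-\langle H_\gamma\vec v,\partial_\gamma\vp_\gamma\rangle+O(r^{5/2})=(\vec v,\vp_\gamma)+O(r^{5/2})\\
&=d'(c)-d'(\gamma)+O(r^{5/2})\ge\kappa r^2.
\end{split}
\end{equation}
Take an even function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $R\ge1$ put
\[
\vec\Psi_R(x)=\chi(x/R)\int_0^x\partial_c\vp_c(y)\,dy.
\]
This function is odd, and
\[
\|\vec\Psi_R\|\le CR^{1/2},\qquad\|\partial_x\vec\Psi_R-\partial_c\vp_c\|\le CR^{-1/2}.
\]
Choose $R=M/\varrho$ with $M$ a large fixed constant. On $[t',t'']$, \eqref{virial}, \eqref{crude} and \eqref{fine} give
\[
\frac d{dt}(\vec w,\vec\Psi_R)\ge\kappa r^2-CM^{-1/2}\varrho^{1/2}r^{3/2}\ge\frac\kappa2r^2.
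\]
By parity $(\vec w,\vec\Psi_R)=(\vec v,\vec\Psi_R)$. At $t'$ and $t''$ this is at most $CR^{1/2}\varrho^{3/2}\le C\varrho$ in absolute value. This proves \eqref{claim}.

We do not know that $r$ is monotone, so we decompose $[0,t]$ by last passage times. Let $\varrho_0=\min_{[0,t]}r$ and choose $n\ge0$ with $2^n\varrho_0\le r(t)<2^{n+1}\varrho_0$. For $0\le j\le n$ let $t_j$ be the last time in $[0,t]$ at which $r=2^j\varrho_0$, and put $t_{n+1}=t$. Then \eqref{claim} applies on $[0,t_0]$ with $\varrho=\varrho_0$, and on $[t_j,t_{j+1}]$ with $\varrho=2^j\varrho_0$. Summing gives $\int_0^tr^\nu\,d\tau\le C2^n\varrho_0\le Cr(t)$.
\end{proof}

To rule out wave breaking we estimate the time derivative of the solution in the frame moving with speed $\gamma(t)$. Put
\[
\vec z=\vec u_t+\gamma\vec u_x,\qquad Q=\langle S_\gamma''(\vec u)\vec z,\vec z\rangle.
\]
By \eqref{ham},
\begin{equation}\label{z}
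I\vec z=\partial_xS_\gamma'(\vec u)=S_\gamma''(\vec u)\vec u_x.
\end{equation}

\begin{lemma}\label{lm_Q}
The function $Q$ is locally Lipschitz on $[0,T_*)$, and almost everywhere
\[
\dot Q=3\dot\gamma\|\vec z\|^2-3\Int z_1\left(z_1^2+\sigma z_{1x}^2+z_2^2\right)dx,\qquad|\dot\gamma|\le\|z_1\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The function $\gamma(t)=a+\max u(t,\cdot)$ is locally Lipschitz. Where it is differentiable, $\dot\gamma=u_t(t,x_0)=z_1(t,x_0)$ at any maximum point $x_0$ of $u(t,\cdot)$. This gives the bound on $\dot\gamma$. Also $\vec z$ is locally Lipschitz in time with values in $H^2\times H^1$, which justifies the following computation.

Let $\mathcal D=\partial_t+\gamma\partial_x$ and $\mathcal H=S_\gamma''(\vec u)$. Then $\mathcal D\vec u=\vec z$, and applying $\mathcal D$ to the first equality in \eqref{z} gives
\[
\mathcal D\vec z=I^{-1}\partial_x(\mathcal H\vec z)+\dot\gamma\,\vec u_x.
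\]
By the translation invariance of $E$ and $F$,
\[
\dot Q=\dot\gamma\|\vec z\|^2-F'''(\vec z,\vec z,\vec z)+2\langle\mathcal H\vec z,\mathcal D\vec z\rangle.
\]
The operator $I^{-1}\partial_x$ is skew-symmetric, and $\langle\mathcal H\vec z,\vec u_x\rangle=\langle\mathcal H\vec u_x,\vec z\rangle=\|\vec z\|^2$ by \eqref{z}. So the last term equals $2\dot\gamma\|\vec z\|^2$. Finally, $F'''(\vec z,\vec z,\vec z)$ is six times the cubic part of $F(\vec z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inst}]
By \eqref{sizes} and Lemma \ref{lm_time}, $(\kappa s)^\nu T_*\le C\epsilon$. So $T_*<\infty$, and it remains to prove that $T_*<T$.

Since $\vp_c$ is smooth, $c-\sigma\varphi_c$ and $c-\varphi_c$ are bounded below by positive constants. So \eqref{hessian} gives $\langle H_c\vec\psi,\vec\psi\rangle\ge\kappa\|\vec\psi\|^2-C\|\psi_1\|_{L^2}^2$. The operator $S_\gamma''(\vec w)$ is close to $H_c$ in norm, and therefore
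\[
\kappa\|\vec z\|^2-C\|z_1\|_{L^2}^2\le Q\le C\|\vec z\|^2.
\]
From \eqref{z} and \eqref{sizes} we get
\[
\|z_1\|_{L^2}\le\|S_\gamma'(\vec w)\|_{X^*}\le C\|\vec v\|\le Cr^{(\nu+1)/2},
\]
and hence $\|z_1\|_{L^\infty}\le Cr^{(\nu+1)/4}\|\vec z\|^{1/2}$. Since $\vec u_0-\vp_c=O(s)$ in $H^2\times H^1$ and $r(0)\le Cs$, formula \eqref{z} also gives $\|\vec z(0)\|\le Cs\le Cr(t)$. Integrating the identity of Lemma \ref{lm_Q}, we obtain
\begin{equation}\label{boot}
\|\vec z(t)\|^2\le Cr(t)^2+C\int_0^tr^{(\nu+1)/4}\|\vec z\|^{5/2}\,d\tau,\qquad0\le t<T_*.
\end{equation}

Suppose that $\|\vec z\|^2\le\mu r$ on $[0,t]$, for a constant $\mu\in(0,1)$. The integrand in \eqref{boot} is then at most $\mu^{5/4}r^{(\nu+6)/4}\le\mu^{5/4}r^\nu$, because $\nu\le2$ and $r\le1$. By Lemma \ref{lm_time},
\[
\|\vec z(t)\|^2\le C_1\big(\epsilon+\mu^{5/4}\big)r(t),
\]
with $C_1$ independent of $\mu$, $\epsilon$ and $s$. Choose first $\mu$ and then $\epsilon$ so that $C_1(\epsilon+\mu^{5/4})\le\mu/2$. By \eqref{boot}, the bound $\|\vec z\|^2\le\frac\mu2r$ holds at $t=0$. By continuity, $\|\vec z\|^2\le\mu r$ on all of $[0,T_*)$.

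In particular $z_1$ is bounded on $[0,T_*)\times\R$. By \eqref{nonlocal},
\[
(\gamma-\sigma u)u_x=z_1+P_x.
\]
Here $\gamma-\sigma u\ge\kappa$, and $\|P_x\|_{L^\infty}$ is bounded in terms of $E(\vec u_0)$. So $u_x$ is bounded on $[0,T_*)\times\R$. As $T_*<\infty$, Theorem \ref{thm_lwp} gives $T_*<T$. Thus the solution leaves $U_\epsilon$ while it is still classical.
\end{proof}

\end{document}
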